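\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\def\Arg{\mathrm{Arg}\,}
\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}
\def\Var{\mathrm{Var}\,}
\title{Sharp anti-concentration from a zero-free sector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $X$ be a random variable whose probability generating function is a
polynomial of degree $n$ with all zeros in the set
$1/R\leq|w|\leq R$, $|\Arg w|\geq\pi/k$. Then
$$\Var X\geq\frac{n}{4R^k},\qquad
\max_m{\mathbb P}(X=m)\leq C\sqrt{\frac{kR^k}{n}}.$$
This halves the exponents in two estimates of Michelen and Sahasrabudhe,
and solves a problem which they posed. For fixed $k$ and $R\to\infty$,
the infimum of $\Var X/n$ is asymptotic to $kR^{-k}$ when $k$ is an integer.
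For all other $k>2$ its exact order is $R^{-k}\sqrt{\log R}$.

2020 AMS Subj. Class. 30C15, 31A05, 60E15.

Keywords: polynomials with positive coefficients, variance,
anti-concentration, subharmonic functions.
\end{abstract}

\section{Introduction}

Zeros of generating polynomials have served as a source of probabilistic
information at least since the work of Lee and Yang \cite{LY}.
Limit theorems obtained in this way can be found in \cite{LPRS,MS1}.

Consider a random variable $X$ with values in $\{0,\ldots,n\}$, $n\geq1$,
and its generating function
$$f(w)=p_0+p_1w+\ldots+p_nw^n,\qquad p_m={\mathbb P}(X=m),\qquad p_0p_n>0.$$
We write $V=\Var X$ and $Q=\max_m p_m$.
For real $k\geq1$ put $\delta=\pi/k$, and let $\F(k)$ be the class of
those $f$ which do not vanish in the sector $|\Arg w|<\delta$.
For $R\geq1$, the subclass $\F(k,R)$ consists of the polynomials whose zeros
belong, in addition, to the annulus $1/R\leq|w|\leq R$.
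Michelen and Sahasrabudhe proved that such distributions are spread out.
\vspace{.1in}

\noindent
{\bf Theorem A.} \cite{MS2} {\em There are absolute constants $c,C>0$ such
that
$$V\geq cnR^{-2k}\quad\mbox{and}\quad Q\leq CkR^kn^{-1/2}
\quad\mbox{for all}\quad f\in\F(k,R).$$
}

For $R$ bounded away from $1$ they also gain a factor of order $k$ in the
first inequality. When $k$ is an integer dividing $n$, they compare
Theorem~A with the example
\begin{equation}\label{ex}
f(w)=\left(\frac{R^k+w^k}{R^k+1}\right)^{n/k},\qquad
V=\frac{knR^k}{(1+R^k)^2},
\end{equation}
in which $Q$ is of order $(kR^k/n)^{1/2}$ for large $n$. The exponents of $R$
differ from those of Theorem A by a factor of $2$, and the problem of closing
this gap, for both $V$ and $Q$, is stated in \cite[Section 1.3]{MS2}.
We solve this problem here.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Every $f\in\F(k)$ satisfies
\begin{equation}\label{var1}
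V\geq kn\,(p_0p_n)^{k/n}.
\end{equation}
Every $f\in\F(k,R)$ satisfies
\begin{equation}\label{var2}
V\geq\frac n4\cdot\frac{k\tanh(\log R)}{R^k-1}\geq\frac{n}{4R^k},
\end{equation}
where the middle term means $n/4$ if $R=1$.}
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em There is an absolute constant $C$ such that
$$Q\leq C\sqrt{\frac{kR^k}{n}}\quad\mbox{for all}\quad f\in\F(k,R).$$
}

The polynomials (\ref{ex}) give equality in (\ref{var1}). They also show that,
for integer $k$, only an absolute factor can be gained in Theorem~2 when
$R\geq1$, and in the first inequality of (\ref{var2}) when $R\geq2$.
The constant $1/4$ in (\ref{var2}) is attained for $R=1$ by $f=2^{-n}(1+w)^n$.

Example (\ref{ex}) is not available for other angles. To describe the general
situation, put
$$\beta(k,R)=\inf\{V/n:f\in\F(k,R)\}.$$
It turns out that the exponent $k$ is correct for all $k\geq2$, but a
logarithmic factor appears as soon as $k$ is not an integer.
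\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Fix $k\geq 1$ and let $R\to\infty$. Then
$$\begin{array}{lll}
(a)&\beta(k,R)\sim kR^{-k},&\mbox{if $k$ is an integer},\\[1mm]
(b)&\beta(k,R)\asymp R^{-1},&\mbox{if $1<k<2$},\\[1mm]
(c)&\beta(k,R)\asymp R^{-k}\sqrt{\log R},&\mbox{if $k>2$ is not an integer}.
\end{array}$$
In all three cases $\sup\{Q\sqrt n:f\in\F(k,R)\}\asymp\beta(k,R)^{-1/2}$.
The implied constants depend only on $k$.}
\vspace{.1in}

The estimates use positivity of the coefficients mainly through the inequality
$|f(w)|\leq f(|w|)$. In \cite{MS1,MS2} it is combined with a reflection to show
that $|f|$ decreases with $|\Arg w|$ in one half of the zero-free sector.
We reflect in the boundary of the whole sector, and let
subharmonicity take care of the zeros outside. This uses the inequality at
the double angle $2\delta$, as Eremenko and Fryntov \cite{EF} did in their proof
of Obrechkoff's theorem. One consequence, the monotonicity of $\arg f$
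on the boundary of the sector, is closely related to Sendov's sector
theorem \cite{S,SS}, and we do not claim it as new. For Theorem~3 we need
its quantitative form (\ref{minor}).

Two finer points are left open: the asymptotic constants in $(b)$ and $(c)$,
and the order of $R^k\beta(k,R)$ when $k\to\infty$ and $R\to1$ simultaneously.

\section{Proof of Theorem 1}

Throughout the paper, $z=x+iy$, $L=\log R$, and
$$u(z)=\log|f(e^z)|,\qquad \psi(t)=\frac{k}{4\cosh^2(kt/2)}.$$
The function $u$ is subharmonic, even and $2\pi$-periodic in $y$, and harmonic
for $|y|<\delta$. On the real line it satisfies $u(0)=0$, $u'(0)={\mathbb E}X$
and $u''(0)=V$. As the coefficients of $f$ are non-negative,
\begin{equation}\label{ridge}
u(x+iy)\leq u(x).
\end{equation}
In particular, $D(x):=u(x)-u(x+2i\delta)\geq0$.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em For $f\in\F(k)$ there is a measure $\sigma$ on $\R$, with
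total mass $n$ and finite first moment, such that
\begin{equation}\label{rep}
u(z)=\log p_0+\frac1k\int\log\left|1+e^{k(z-t)}\right|d\sigma(t),
\quad|y|<\delta,
\end{equation}
and
\begin{equation}\label{minor}
d\sigma(t)\geq\frac{(\psi*D)(t)}{2\delta^2}\,dt\geq0.
\end{equation}
}

{\em Proof.} Suppose first that $f$ has no zeros in the closed sector.
The function
$$h(x+iy)=u(x+iy)-u(x+i(2\delta-y))$$
is superharmonic near the strip $0\leq y\leq\delta$ and tends to $0$ as
$|x|\to\infty$. It equals $D$ on the lower side and $0$ on the upper side.
So it majorizes its Poisson integral:
$$h(x+iy)\geq\frac1{2\delta}\int\frac{\sin ky}{\cosh k(x-t)-\cos ky}\,D(t)\,dt.$$
Divide by $\delta-y$ and let $y\to\delta$. By Fatou's lemma,
$-2u_y(x+i\delta)\geq(\psi*D)(x)/\delta$. Thus (\ref{minor}) holds for
$$d\sigma(t)=-\delta^{-1}u_y(t+i\delta)\,dt.$$

The analytic function $\Phi(z)=e^zf'(e^z)/f(e^z)=u_x-iu_y$ is bounded in our
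strip, and tends exponentially fast to $0$ and to $n$ as $x\to-\infty$ and
$x\to+\infty$. Its imaginary part vanishes on the lower side. Since
$$\Ima\frac1{1+e^{k(t-z)}}=\frac{\sin ky}{2(\cosh k(x-t)+\cos ky)}$$
is $\delta$ times the Poisson kernel of the upper side, we get
$$\Phi(z)=\int\frac{d\sigma(t)}{1+e^{k(t-z)}};$$
there is no additive constant because both sides vanish at $-\infty$.
Letting $x\to+\infty$ we find $\sigma(\R)=n$, and integration gives (\ref{rep}).

In the general case, apply this to angles $\delta'<\delta$ and let
$\delta'\to\delta$. Outside a fixed interval, the densities of the
corresponding measures are uniformly $O(e^{-|t|})$. So a weak limit of these
measures has mass $n$ and finite first moment, and satisfies (\ref{rep}).
Inequality (\ref{minor}) persists by Fatou's lemma. \hfill$\Box$
\vspace{.1in}

Differentiating (\ref{rep}) we obtain $u''=\psi*\sigma$ on $\R$. As
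$|\psi'|\leq k\psi$, this gives
\begin{equation}\label{V}
V=\int\psi\,d\sigma,\qquad u''(x)\leq Ve^{k|x|}.
\end{equation}
Letting $x\to+\infty$ in (\ref{rep}) gives
\begin{equation}\label{pn}
\log p_n=\log p_0-\int t\,d\sigma(t).
\end{equation}
Together with $u(0)=0$, this yields
$$k\log(p_0p_n)=-\int\left(2\log(1+e^{-kt})+kt\right)d\sigma(t)
=\int\log\frac{\psi}{k}\,d\sigma.$$
Now (\ref{var1}) follows from Jensen's inequality for the probability
measure $\sigma/n$.

It is enough to prove (\ref{var2}) for $R>1$, because $\F(k,1)\subset\F(k,R)$.
We have $u'(x)=\sum_\zeta\Rea(1-\zeta e^{-x})^{-1}$, the sum being over the
zeros of $f$. Using $\Rea(1-a)^{-1}\geq(1+|a|)^{-1}$ for $|a|\leq1$, $a\neq 1$,
we see that a zero of modulus $s\in[1/R,R]$ contributes to $u'(L)-u'(-L)$
at least
$$\frac{R}{R+s}-\frac1{1+Rs}=\frac{R^2-1}{R^2+1+R(s+1/s)}\geq\frac12\tanh L.$$
Therefore, by (\ref{V}),
$$\frac n2\tanh L\leq\int_{-L}^Lu''(x)\,dx\leq\frac{2V}{k}(R^k-1).$$
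This is the first inequality in (\ref{var2}). The second one holds because
$1-e^{-kL}\leq k(1-e^{-L})\leq k\tanh L$.

\section{Proof of Theorem 2}

In this section $C$ denotes various absolute constants. Fix $m$ and write
$p=p_m$. The passage from $X$ to $n-X$ preserves $\F(k,R)$, so we may suppose
that $m\leq n/2$. Put
$$S=\max\{1,V/k^2\},\qquad b=|{\mathbb E}X-m|/k,\qquad B=e^2(S+b)R^k.$$

We split the Fourier integral for $p$ into pieces of length about $\delta$.
Let $N=\lceil2k\rceil$ and $h=2\pi/N$, so that $N\leq3k$ and
$2/k\leq h\leq\delta$. The shifts of $\tau(y)=(1-|y|/h)^+$ by the multiples of
$h$ add up to $1$, hence
$$p=\sum_{j=0}^{N-1}I_j,\qquad
I_j=\frac1{2\pi}\int_\R\tau(y-jh)f(e^{iy})e^{-imy}dy.$$
Define $t_j\geq0$ by $e^{-t_j}=\max\{|f(e^{iy})|:|y-jh|\leq h\}$. We have
$I_j=\sum_lp_le^{ijh(l-m)}\hat\tau(l-m)$, where
$\hat\tau(s)=(2\pi)^{-1}\int\tau(y)e^{isy}dy\geq0$. Thus
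\begin{equation}\label{Ij}
|I_j|\leq I_0,\qquad |I_j|\leq e^{-t_j}/k.
\end{equation}
For $|y|<\delta$, formulas (\ref{rep}) and (\ref{V}) give
$$u(iy)=\frac1{2k}\int\log\left(1-\frac{4\psi(t)}{k}\sin^2\frac{ky}2\right)
d\sigma(t)\leq-\frac{2V}{k^2}\sin^2\frac{ky}2\leq-\frac{2Vy^2}{\pi^2}.$$
It follows that
\begin{equation}\label{first}
I_0\leq\min\left\{\frac1k,\frac1{\sqrt V}\right\}=\frac{1}{k\sqrt S},
\qquad p\leq\frac3{\sqrt S}\leq\frac{3k}{\sqrt V}.
\end{equation}
For $R\geq2$ this already implies the theorem, in view of (\ref{var2}).
To cover all $R$, we show that few of the $I_j$ matter:
\begin{equation}\label{count}
J(t):=\#\{j:t_j\leq t\}\leq Ck^2(B+t)/n,\qquad t\geq0.
\end{equation}

By (\ref{V}), $u(x)-mx\leq Se^{k|x|}+bk|x|\leq(S+b)e^{k|x|}$. So (\ref{ridge})
shows that the superharmonic function
$$H(z)=B+mx-u(z)$$
is non-negative for $|x|\leq L+2/k$. It is harmonic for $x>L$. Set $L_1=L+1/k$
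and
$$G(y)=\frac{wf'(w)}{f(w)}-m,\qquad w=e^{L_1+iy}.$$
Harnack's inequality in a disk of radius $1/k$ gives
\begin{equation}\label{harn}
|G(y)|=|\nabla H(L_1+iy)|\leq2kH(L_1+iy).
\end{equation}
The function $wf'/f-m$ has positive real part in $|w|>R$, and its value at
infinity is $n-m\geq n/2$. So for $\lambda>0$ the function
$\Rea(\lambda/(\lambda+G))$ is positive, and its mean over a period is at most
$2\lambda/n$. It is at least $1/2$ where $|G|\leq\lambda$. Hence
\begin{equation}\label{weak}
\mathrm{meas}\,\{y\in[0,2\pi):|G(y)|\leq\lambda\}\leq8\pi\lambda/n.
\end{equation}

Suppose that $t_j\leq t$. Then $H(iy_0)\leq B+t$ for some $y_0$ with
$|y_0-jh|\leq h$. The harmonic measure of the strip $|x|<L_1$ at $iy_0$ has
density
$$\left(4L_1\cosh\frac{\pi(y-y_0)}{2L_1}\right)^{-1}$$
on each side, which exceeds $1/(11L_1)$ for $|y-y_0|\leq L_1$. By (\ref{harn}),
$$\int_{y_0-L_1}^{y_0+L_1}|G(y)|\,dy\leq\lambda L_1,\qquad
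\mbox{where}\quad\lambda=22k(B+t).$$
So the interval $|y-jh|\leq L_1+h$ contains a set of measure $L_1$ on which
$|G|\leq\lambda$. These intervals, for $0\leq j<N$, cover each point of
$\R/2\pi\Z$ at most $2L_1/h+3\leq4kL_1$ times. Therefore (\ref{weak}) implies
$J(t)L_1\leq4kL_1\cdot8\pi\lambda/n$, and (\ref{count}) is proved.

Now use the first bound in (\ref{Ij}) when $t_j\leq B$, and the second one
otherwise. As $e^{-B}\leq S^{-1/2}$, we get
$$p\leq J(B)I_0+\frac1k\int_B^\infty J(t)e^{-t}dt\leq\frac{CkB}{n\sqrt S},$$
and so
$$p^2\leq C\,\frac{kR^k}{n}\cdot\frac{p(S+b)}{\sqrt S}.$$
If $b\leq S$, the last fraction is at most $6$, by (\ref{first}). If $b>S$, it
is at most $2$, since Chebyshev's inequality gives $p\leq V/(kb)^2\leq S/b^2$.
This proves the theorem.

\section{Proof of Theorem 3}

The last assertion of the theorem follows from (\ref{first}) in one direction.
For the other one, replace $f$ by its high powers. This preserves $\F(k,R)$ and
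the ratio $V/n$, while $Q\geq(3/4)(4\sqrt V+1)^{-1}$ by Chebyshev's inequality.

Since $f(1)=1$, we have
$$p_0p_n=\prod_\zeta\frac{|\zeta|}{|1-\zeta|^2}\geq
\left(\frac{R}{(1+R)^2}\right)^n.$$
So $\beta(k,R)\geq kR^k(1+R)^{-2k}$ by (\ref{var1}), and comparison with
(\ref{ex}) proves $(a)$.

If $1<k<2$, then $\cos\delta<0$, and each term of the sum
$$V=\sum_\zeta\Rea\frac1{2-\zeta-1/\zeta}$$
is at least $|\cos\delta|/(2+|\zeta|+1/|\zeta|)\geq|\cos\delta|/(4R)$. On the
other hand, $V\leq n/R$ when all zeros are at $-R$. This proves $(b)$.

We turn to the lower estimate in $(c)$; the upper one is the subject of the next
section. From now on, $c$ and $C$ are positive constants which depend only on
$k$, and $L$ is large. For $s\geq0$, formulas (\ref{rep}) and (\ref{pn}) give
\begin{equation}\label{W}
W(s):=u(L+s)-n(L+s)-\log p_n=
\frac1k\int\log\left(1+e^{k(t-L-s)}\right)d\sigma(t).
\end{equation}
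By concavity of the logarithm, $0<e^{-ks}W(0)\leq W(s)\leq W(0)$. As $f$ has no
zeros in $|w|>R$, there is an expansion
$$u(L+s+iy)-n(L+s)-\log p_n=W(0)\sum_{j\geq1}a_je^{-js}\cos jy,\qquad s>0.$$
This function of $y$ has mean zero, and it does not exceed $W(0)$, by
(\ref{ridge}). Hence
\begin{equation}\label{comp}
|a_j|\leq2\quad\mbox{for all }j,\qquad
\sum_{j\geq1}a_je^{-js}\geq e^{-ks}\quad\mbox{for all }s>0.
\end{equation}
Moreover,
\begin{equation}\label{funct}
\frac1{W(0)}\int_{L+1}^{L+2}D(x)\,dx=
\int_1^2\Bigl|\sum_{j\geq1}a_j\Bigl(1-\cos\frac{2\pi j}k\Bigr)e^{-js}\Bigr|\,ds.
\end{equation}
The real sequences satisfying (\ref{comp}) form a compact set with respect to
termwise convergence, and the right side of (\ref{funct}) is continuous on this
set. If it vanished, we would have $a_j=0$ for all $j<k$. Since $k$ is not an
integer, this would make the sum in (\ref{comp}) $o(e^{-ks})$ as $s\to\infty$,
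which is impossible. So the quantity (\ref{funct}) is at least $c$.

We have $\psi(t)\geq ce^{-k|t|}$, and thus $(\psi*\psi)(x)\geq c|x|e^{-k|x|}$.
Now (\ref{V}) and (\ref{minor}) imply
\begin{equation}\label{VW}
V\geq c\int(\psi*\psi)(x)D(x)\,dx\geq cLR^{-k}W(0).
\end{equation}
Put $t_0=L-(\log L)/(2k)$. One of the three sets $|t|\leq t_0$, $t>t_0$,
$t<-t_0$ has $\sigma$-measure at least $n/3$. In the first case,
$V\geq n\psi(t_0)/3\geq cnR^{-k}\sqrt L$. In the second case (\ref{W}) gives
$W(0)\geq cn/\sqrt L$, and the same estimate follows from (\ref{VW}). The third
case turns into the second when $X$ is replaced by $n-X$, which reflects
$\sigma$ in the origin. Therefore $\beta(k,R)\geq cR^{-k}\sqrt L$.

\section{Example}

Here we complete the proof of Theorem 3 by showing that
\begin{equation}\label{upper}
\beta(k,R)\leq CR^{-k}\sqrt L
\end{equation}
for every $k>2$ and all large $R$. We first construct a subharmonic function.
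Polynomials are then obtained by the method of Bergweiler and Eremenko
\cite{BE}, which rests on the following result of De Angelis.
\vspace{.1in}

\noindent
{\bf Theorem B.} \cite{DA}, \cite[Theorem A]{BE} {\em Let
$P(w)=q_0+\ldots+q_dw^d$ be a real polynomial with $q_0,q_1,q_{d-1},q_d>0$, and
suppose that $|P(w)|<P(|w|)$ for $w\notin[0,\infty)$. Then all sufficiently
high powers of $P$ have positive coefficients.}
\vspace{.1in}

Real functions and measures below are defined on the cylinder $\C/2\pi i\Z$,
where we take $|y|\leq\pi$, and are symmetric under $y\mapsto-y$. We write
$$\Gamma v(z)=v(x)-v(x+iy),\qquad
U\mu(z)=\int\log\left|1-e^{z-\zeta}\right|d\mu(\zeta).$$
For $x\neq t$, the average of the last kernel over $\zeta=t\pm i\theta$ equals
\begin{equation}\label{series}
(x-t)^+-\sum_{j\geq1}j^{-1}e^{-j|x-t|}\cos j\theta\cos jy.
\end{equation}

\noindent
{\bf Lemma 2.} {\em Let $\mu$ be a positive measure of finite mass $\|\mu\|$ on
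the set $|x|\leq L$, $|y|\geq\delta$. If $\Gamma U\mu\geq\gamma y^2e^{-|x|}$
everywhere, with some $\gamma>0$, then
$\beta(k,R)\leq(U\mu)''(0)/\|\mu\|$.}
\vspace{.1in}

{\em Proof.} Normalize so that $\|\mu\|=1$. Let $\mu_l\to\mu$ weakly, where
$\mu_l$ are symmetric probability measures on the same set, with finitely many
atoms of rational mass. Then $U\mu_l(z)=d^{-1}\log|P(e^z)|$, where $P$ is a real
polynomial of degree $d$ which is positive on $[0,\infty)$.

The functions $y^{-2}e^{|x|}\Gamma U\mu_l$ converge to
$y^{-2}e^{|x|}\Gamma U\mu$ uniformly for $|x|\geq L+1$, by (\ref{series}).
They also do so for $|x|\leq L+1$, $|y|\leq\delta/2$, where the even harmonic
functions $U\mu_l$ converge with their derivatives. On the remaining set,
$\Gamma U\mu_l>0$ for large $l$, by Hartogs' lemma \cite[Theorem 3.2.13]{H} and
the convergence on the real line. So $|P(w)|<P(|w|)$ for $w\notin[0,\infty)$
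when $l$ is large. The limits of $e^{|x|}\Gamma U\mu_l$ as $x\to\mp\infty$ are
$(1-\cos y)/d$ times $q_1/q_0$ and $q_{d-1}/q_d$, so $q_1,q_{d-1}>0$.
By Theorem~B, a power of $P/P(1)$ belongs to $\F(k,R)$. For this power,
$V/n=(U\mu_l)''(0)$, which tends to $(U\mu)''(0)$. \hfill$\Box$
\vspace{.1in}

Fix $2\delta<y_1<y_2<y_3<\pi$, and put
$$\kappa=k-\frac1L,\qquad b=\frac{\log L}{2k},\qquad\eta=|y|-2\delta,$$
$$\omega(x)=\sqrt L\,e^{-k|x+b|}=\min\{e^{-kx},Le^{kx}\}.$$
We take $L$ so large that $2\pi/\kappa<y_1$; in particular $\kappa>2$.
\vspace{.1in}

\noindent
{\em 1. The main term.} For $\alpha\in\{\kappa,k\}$ put $\theta=2\pi/\alpha$,
$A(x)=\log(1+e^{\alpha x})$, and
$$v_\alpha(z)=\left\{\begin{array}{ll}
\log|1+e^{\alpha z}|,&|y|\leq\theta,\\[1mm]
A(x)-c_0A''(x)(\cos\theta-\cos y)^2,&\theta\leq|y|\leq\pi,
\end{array}\right.$$
where $c_0=1/(12+8k^2)$. With $c_0=0$ this would be the extremal function for
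Obrechkoff's inequality found in \cite{EF}. The two pieces match together with
their first derivatives. Since $|A''''|\leq\alpha^2A''$, the Laplacian of the
second piece lies between $A''/2$ and $3A''/2$. The first piece is harmonic
apart from unit masses at $\pm i\pi/\alpha$. For $|y|\leq\theta$,
\begin{equation}\label{gam}
\Gamma\log|1+e^{\alpha z}|=
-\frac12\log\left(1-\frac{4A''(x)}{\alpha^2}\sin^2\frac{\alpha y}2\right)
\geq\frac{2A''(x)}{\alpha^2}\sin^2\frac{\alpha y}2.
\end{equation}
As $A''(x)\asymp e^{-\alpha|x|}$, we have
$\Gamma v_\alpha\geq ce^{-k|x|}y^2(|y|-\theta)^2$ on the whole cylinder. Define
$$v(z)=\sqrt L\,\bigl(v_k(z+b)+v_\kappa(z+b)\bigr).$$
The two values of $\theta$ differ by at least $c/L$, so
\begin{equation}\label{v1}
\Gamma v\geq cy^2\omega(x)(\eta^2+L^{-2}).
\end{equation}
The Riesz measure of $v$ consists of four atoms of mass $\sqrt L$ in the set
$x=-b$, $|y|\geq\delta$, and of an absolutely continuous part in
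$|y|\geq2\delta$. For this part,
\begin{equation}\label{v2}
0\leq\Delta v\leq C\min\{e^{-\kappa x},Le^{\kappa x}\},\qquad
\Delta v\geq c\,\omega(x)\quad\mbox{if}\quad|y|\geq y_1.
\end{equation}

\noindent
{\em 2. A perturbation.} The mass of $v$ has to be cut off at both ends, and
(\ref{v1}) leaves too little room for this. We gain room by adding a function
which does not depend on $L$. Let
$$\varphi(z)=\frac{e^{2kz}}{(1+e^z)^{2k+1}},\qquad K(t)=\frac t{1-e^{-kt}},
\qquad G(z)=\int_\R K(t)\varphi(z-t)\,dt.$$
The functions $\varphi$ and $G$ are analytic for $|y|<\pi$ and real on $\R$.
In the whole strip $|y|\leq y_3$ we have
$|\varphi(z)|\asymp\min\{e^{2kx},e^{-x}\}$ and $\varphi(z)=e^{-z}+O(e^{-2x})$.

For $|y|<2\delta$, a shift of the contour gives
$G(z)=\int_\R K(z-s)\varphi(s)\,ds$. Now $\Rea K(t+2i\delta)=K(t)$ for real
$t\neq0$, and $K$ has a simple pole at $2i\delta$ with residue $2i\delta/k$.
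Letting $y\to2\delta$, we obtain from the Sokhotski formula
\begin{equation}\label{jump}
G(x)-\Rea G(x+2i\delta)=2\delta^2\varphi(x).
\end{equation}

Next we find the behavior of $G$ at both ends of the strip $|y|\leq y_3$.
We have $K(t)=t+K(-t)$, and $\int K(-t)e^{2t}dt<\infty$ because $k>2$. Hence
$$G(z)=a_1z+a_2+a_3e^{-z}+O(e^{-2x}),\qquad x\to+\infty,$$
with real $a_1,a_2$ and $a_3=\int K(-t)e^tdt>0$. We also have
$K(t)=-te^{kt}+O((1+t^+)e^{kt})$ on $\R$. Shifting the contour in the integral
of the main term, we get
$$G(z)=-a_4ze^{kz}+O(e^{kx}),\qquad x\to-\infty,$$
with $a_4=\int e^{-ks}\varphi(s)\,ds>0$. By Cauchy's estimates, both formulas
can be differentiated for $|y|\leq y_2$.

Take smooth functions $\chi$ and $\chi_1$ with values in $[0,1]$, such that
$\chi(y)$ is even, equals $1$ for $|y|\leq y_1$ and $0$ for $|y|\geq y_2$, while
$\chi_1(x)$ equals $0$ for $x\leq0$ and $1$ for $x\geq1$. Put
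$$g(z)=\chi(y)\,\Rea G(z)+(1-\chi(y))\chi_1(x)(a_1x+a_2+a_3e^{-x}\cos y).$$
This function is smooth on the cylinder and harmonic for $|y|<y_1$, and
\begin{equation}\label{g1}
|\Delta g|\leq Ce^{-2x}\quad(x\geq0),\qquad
|\Delta g|\leq C(1+|x|)e^{kx}\quad(x\leq0).
\end{equation}
We claim that
\begin{equation}\label{g2}
\Gamma g\geq y^2\left(c\,\varphi(x)-Ce^{-k|x|}|\eta|\right).
\end{equation}
For large positive $x$ this follows from
$\Gamma g=a_3e^{-x}(1-\cos y)+O(y^2e^{-2x})$. For bounded $x$ it holds because
$y^{-2}\Gamma g$ is smooth and, by (\ref{jump}), equals $\varphi(x)/2$ when
$\eta=0$. For $x\leq0$ write
$$\Gamma g=a_4|x|e^{kx}(1-\chi(y)\cos ky)+r(x,y).$$
The first term is non-negative and vanishes when $\eta=0$. The remainder is even
in $y$ and vanishes at $y=0$, and its first three derivatives in $y$ are
$O(e^{kx})$. So $y^{-2}r$ has Lipschitz constant $O(e^{kx})$ in $y$, and equals
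$\varphi(x)/2$ when $\eta=0$. This proves (\ref{g2}).

If $\lambda>0$ is smaller than a constant depending only on $k$, then (\ref{v1})
and (\ref{g2}) imply
\begin{equation}\label{margin}
\Gamma(v+\lambda g)\geq c\lambda y^2\varphi(x).
\end{equation}
Indeed, we only need to absorb the term $C\lambda e^{-k|x|}|\eta|$. For
$x\leq-b$ we use $\omega\cdot(\eta^2+L^{-2})\geq2e^{kx}|\eta|$. For $x\geq-b$ we
have $\omega\varphi\geq ce^{-2k|x|}$, and therefore
$\omega\eta^2+\lambda\varphi\geq c\sqrt\lambda\,e^{-k|x|}|\eta|$.
\vspace{.1in}

\noindent
{\em 3. Truncation.} If a signed measure $\tau$ is supported in
$|y|\geq2\delta$, and the modulus of its density is at most $\rho(x)$, then
\begin{equation}\label{kern}
|\Gamma U\tau(z)|\leq Cy^2\int e^{-|x-t|}\rho(t)\,dt.
\end{equation}
For the part with $|x-t|\geq1$ this is clear from (\ref{series}). For the other
part, the symmetrized kernel is smooth and even in $y$ when $|y|\leq\delta$, and
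it is integrable in $\theta$, uniformly in $x-t$ and $y$, when $|y|\geq\delta$.

Let $T$ be a large number, to be chosen depending only on $k$, and let
$L\geq T$. Put
$$\lambda=e^{-(k-3/2)T},\qquad x_0=T-2L,\qquad
\nu=\frac1{2\pi}\Delta(v+\lambda g).$$
By (\ref{g1}), $\lambda|\Delta g|\leq Ce^{-T/2}\omega$ for $0\leq x\leq T$, and
$\lambda|\Delta g|\leq C\lambda\omega$ for $x_0\leq x\leq0$. So by (\ref{v2}), for
large $T$ the measure $\nu$ is non-negative in $x_0\leq x\leq T$, and its density
is at least $c$ on the rectangle $\Pi=\{0\leq x\leq1,\ |y|\geq y_1\}$.
Let $\nu_+$ and $\nu_-$ be the restrictions of $\nu$ to $x>T$ and to $x<x_0$.

The density of $\nu_+$ is bounded by $\rho(x)=C(e^{-\kappa x}+\lambda e^{-2x})$,
and
$$\int_T^\infty e^t\rho(t)\,dt\leq C\left(e^{-(k-1)T}+\lambda e^{-T}\right)
\leq C\lambda e^{-T/2}.$$
The functions $e^{-jx}\cos jy$, $1\leq j\leq2k$, are linearly independent on
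$\Pi$. So there is a signed measure $\tau$ on $\Pi$, with density
$O(\lambda e^{-T/2})$, such that $\tau-\nu_+$ annihilates all these functions.
Then
\begin{equation}\label{right}
|\Gamma U(\tau-\nu_+)|\leq C\lambda e^{-T/2}y^2\varphi(x).
\end{equation}
For $x\geq-1$ this follows from (\ref{kern}). For $x\leq-1$ it follows from
(\ref{series}), as the terms with $j\leq2k$ drop out. We now fix $T$ so large
that $\nu+\tau\geq0$ on $\Pi$, and the right side of (\ref{right}) does not
exceed that of (\ref{margin}).

The density of $\nu_-$ is bounded by $C(L+|x|)e^{\kappa x}$. Hence (\ref{kern})
gives
\begin{equation}\label{left}
|\Gamma U\nu_-|\leq CLR^{-2k}y^2e^{-|x-x_0|}.
\end{equation}
On the other hand, the computation (\ref{gam}) with $\alpha=1$ shows that
$\Gamma\log|1+e^{z-x_0}|\geq cy^2e^{-|x-x_0|}$. So if $C_1=C_1(k)$ is large
enough, the function
$$u_*=v+\lambda g+U(\tau-\nu_+)-U\nu_-+C_1LR^{-2k}\log|1+e^{z-x_0}|$$
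satisfies $\Gamma u_*\geq\gamma y^2e^{-|x|}$ with some $\gamma=\gamma(k,L)>0$.

The Riesz measure $\mu$ of $u_*$ is non-negative and supported in
$x_0\leq x\leq T$, $|y|\geq\delta$. It includes the four atoms of $v$, so
$\|\mu\|\geq4\sqrt L$. The difference $u_*-U\mu$ is harmonic on the cylinder and
grows at most linearly. So it is a linear function of $x$, which affects neither
$\Gamma$ nor the second derivative.

It remains to estimate $u_*''$ at the midpoint $x_1=T-L$ of $[x_0,T]$. From the
definition of $v$ and the asymptotics of $G$,
$$v''(x_1)\leq CLe^{\kappa x_1}\leq CLR^{-k},\qquad |g''(x_1)|\leq CLR^{-k}.$$
For an even function $h$ which is harmonic near $\R$, we have
$h''(x)=\lim_{y\to0}2y^{-2}\Gamma h$. So by (\ref{right}) and (\ref{left}), the
other three terms of $u_*$ contribute $O(LR^{-2k})$. Moving $x_1$ to the origin
and applying Lemma~2, we obtain
$$\beta(k,R)\leq\frac{u_*''(x_1)}{\|\mu\|}\leq\frac{CLR^{-k}}{4\sqrt L},$$
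which is (\ref{upper}).

\end{document}
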